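\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A Short Proof of the Super Polyharmonic Property for PDE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Li proved that positive solutions of
$$(-\Delta)^k u_i \geq f_i(u_1,\dots,u_m), \quad x\in\R^n,\quad i=1,\dots,m,$$
with nonnegative right hand sides whose sum is superlinear, satisfy
$$(-\Delta)^j u_i>0,\quad j=1,\dots,k-1.$$
We give a short proof, in which one weighted average of $u_i$ is differentiated in two ways with respect to the square of the radius. It uses one integration by parts and calculus in one variable, and it allows each inequality to have its own order.

As an application, the same average yields the equivalence between the PDE system and the corresponding integral system.
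\end{abstract}

\section{Introduction}

The method of moving planes in integral forms, due to Chen, Li and Ou \cite{CLO}, gives symmetry and non-existence theorems for systems of Riesz potentials. To use these theorems for polyharmonic systems, one must know that a positive solution is a potential, without assuming anything about it at infinity. The usual first step is the {\em super polyharmonic property}, that is, the positivity of the intermediate Laplacians of the solution.

For $(-\Delta)^k u=u^p$ with $p>1$, this property is due to Lin \cite{Lin} when $k=2$ and to Wei and Xu \cite{WX} in general. Chen and Li \cite{CL} extended it to systems. The purpose of this paper is to simplify the proof of their theorem.

Consider
\begin{equation}
(-\Delta)^{k_i}u_i\geq f_i(u)\geq 0,\quad x\in\R^n,\quad i=1,\dots,m,
\label{sys}
\end{equation}
where $u=(u_1,\dots,u_m)$ and the $k_i$ are positive integers. Put $w=u_1+\dots+u_m$ and fix $p>1$. For $\delta>0$, we say that $(H_\delta)$ holds if there is $C_\delta>0$ such that
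$$\sum_{i=1}^m f_i(u)\geq C_\delta\, w^p\quad\mbox{whenever } w\geq\delta. \eqno{(H_\delta)}$$

\begin{mthm}\label{main}
Let $u$ be a positive solution of (\ref{sys}).

(i) If $(H_\delta)$ holds for every $\delta>0$, then for each $i=1,\dots,m$,
\begin{equation}
(-\Delta)^j u_i>0\quad\mbox{in }\R^n,\quad j=1,\dots,k_i-1.
\label{sph}
\end{equation}

(ii) If $(H_\delta)$ holds for just one $\delta>0$, then (\ref{sph}) holds for each $i$ such that $u_i$ is not constant.
\end{mthm}

\begin{mrem}
For $k_1=\dots=k_m$ this gives Theorem 1 of \cite{CL}. The hypothesis there consists of two bounds: $\sum f_i\geq C_\delta w^p$ for large $w$, and $\sum f_i\geq C_\delta$ for $w\geq\delta$. After a change of the constant, these amount to $(H_\delta)$.

The wording in \cite{CL} asks for one $\delta$, but Section 5 there uses the condition for every $\delta$. With one $\delta$, constants have to be excluded: $u\equiv1$ solves $(-\Delta)^k u=(u-1)_+^2$, and this right hand side satisfies both bounds with $p=\delta=2$. Parts (i) and (ii) cover the two readings.
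\end{mrem}

Since the orders in (\ref{sys}) may differ, Theorem \ref{main} also contains Theorem 2 of \cite{CL}, which has a separate proof there.

\begin{mthm}\label{two}
Let $q_1,q_2>1$. Every positive solution of
$$(-\Delta)^{k_1}u_1\geq u_2^{q_2},\qquad(-\Delta)^{k_2}u_2\geq u_1^{q_1},\qquad x\in\R^n,$$
satisfies (\ref{sph}) for $i=1,2$.
\end{mthm}

Three kinds of proof are known for results of this type.

(a) In \cite{CL}, spherical averages are taken about a succession of centers until their signs alternate, and an infinite iteration of lower bounds then gives a contradiction. Le \cite{Le} recently gave an iteration with a fixed center for H\'enon--Lane--Emden systems.

(b) Caristi, D'Ambrosio and Mitidieri \cite{CDM} proved that, for $n>2k$, a condition on the averages of $u$ over large rings is equivalent to a Riesz representation and to weak super polyharmonicity; see also \cite{D} for Liouville theorems under an averaged condition. Ng\^o and Ye \cite{NY} verified the ring condition for Hardy--H\'enon equations by the test function method of \cite{MP}. They also gave a second proof, based on $L^1$ interpolation estimates for the intermediate Laplacians.

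(c) The shortest earlier route that we know, and the closest to ours, is that of Ghergu, Miyamoto and Moroz \cite[Section 4]{GMM}, written for nonlocal right hand sides. A cut-off function and H\"older's inequality bound the averages of $u$. If $(-\Delta)^{k-1}u$ is negative somewhere, integrating a chain of radial equations compares the spherical average of $u$ with a polynomial, and each parity of $k$ leads to a contradiction. Once this sign is known on all of $\R^n$, the argument is repeated for $k-2$, and so on. For the linear part of this argument see also \cite{N} and \cite[Lemma 2.3]{WXY}. Strict positivity needs a further step, such as the strong minimum principle used in \cite{Le}.

From (b) and (c) we keep the idea that a bound on averages forces the signs, and from \cite{MP} the idea of using a high power of a weight. The simplification comes from working with the single function
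$$g(t)=\int_{|y|<1}u_i(x+\sqrt t\,y)\,(1-|y|^2)^a\,dy .$$
If the derivatives fall on $u_i$, then $g^{(j)}$ is an average of $\Delta^ju_i$. If they fall on the weight, then $t^jg^{(j)}$ is a combination of averages of $u_i$ itself. Comparing the two expressions gives the a priori bound. The same two expressions then give all the strict inequalities (\ref{sph}) at the one point $x$. The proof of Theorem \ref{main}(i) needs no radial equations, no parity cases, no H\"older or Jensen inequality and no maximum principle, and it quotes no earlier result.

The first differentiation formula is classical in nature. It is a form of the identities behind Pizzetti's formula \cite{P} and Weinstein's recursion for the Euler--Poisson--Darboux equation \cite{We}. The one-variable sign argument is the standard one for multiply monotone functions \cite{Wi}. We have not seen them applied to the present problem.

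The function $g$ also gives the equivalence of \cite[Theorems 3 and 4]{CL}, without Green's functions on balls. For $2k<n$ put
$$G_k(x)=\frac{\Gamma(\frac n2-k)}{4^k\pi^{n/2}(k-1)!}\,|x|^{2k-n}.$$

\begin{mthm}\label{equiv}
Assume that $(H_\delta)$ holds for every $\delta>0$. If $u$ is a positive solution of (\ref{sys}), then $n>2k_i$ and
\begin{equation}
u_i=G_{k_i}*(-\Delta)^{k_i}u_i,\quad i=1,\dots,m.
\label{rep}
\end{equation}
If the $f_i$ are continuous and nonnegative and $n>2\max k_i$, then the systems
$$(-\Delta)^{k_i}u_i=f_i(u)\qquad\mbox{and}\qquad u_i=G_{k_i}*f_i(u),\qquad i=1,\dots,m,$$
have the same positive solutions.
\end{mthm}

Section 2 treats one linear inequality. In Section 3 we pass to systems and prove Theorems \ref{main} and \ref{two}. Section 4 contains the application, Theorem \ref{equiv}. Throughout, $n\geq1$, and a positive solution is one with $u_i\in C^{2k_i}(\R^n)$ and $u_i>0$ for all $i$.

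\section{Super Polyharmonic Property for One Inequality}

Fix a point $x\in\R^n$. Let $B$ be the open unit ball and $\rho(y)=1-|y|^2$. For a continuous function $h$ and $a>0$, define
$$M_a[h](t)=\int_B h(x+\sqrt t\,y)\,\rho(y)^a\,dy,\qquad t\geq0.$$
Then $M_a[h](0)$ is a positive multiple of $h(x)$. If $h\geq0$, then $M_a[h]$ is nonincreasing in $a$, because $0<\rho\leq1$ on $B$.

In this section $b>0$, $h\in C^{2k}(\R^n)$ is nonnegative, and
$$g=M_{b+k}[h],\qquad g_j=(-1)^jg^{(j)}.$$

\begin{thm}\label{lin}
Suppose that $(-\Delta)^kh\geq0$ in $\R^n$ and that $M_b[h]$ is bounded on $[0,\infty)$. Then
$$(-\Delta)^jh(x)\geq0,\quad j=1,\dots,k-1,$$
and all these inequalities are strict unless $g$ is constant.
\end{thm}

The following lemma records the two ways of differentiating $g$.

\begin{lem}\label{diff}
We have $g\in C^k[0,\infty)$, and for $j=0,\dots,k$,
\begin{align}
g_j(t)&=c_j\,M_{b+k+j}[(-\Delta)^jh](t), &&t\geq0,\label{A}\\
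|g_j(t)|&\leq C\,t^{-j}M_b[h](t), &&t>0.\label{B}
\end{align}
Here $c_j=\prod_{l=1}^j\frac1{4(b+k+l)}>0$, and $C$ depends only on $n$, $k$ and $b$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{diff}.}
Note that $\rho^ay=-\nabla(\rho^{a+1})/(2(a+1))$ and that $\rho=0$ on $\partial B$. So for $v\in C^2(\R^n)$ and $t>0$, integration by parts gives
$$\frac d{dt}M_a[v]=\frac1{2\sqrt t}\int_B(\nabla v)(x+\sqrt t\,y)\cdot y\,\rho^a\,dy=\frac1{4(a+1)}M_{a+1}[\Delta v].$$
Both $M_a[v]$ and $M_{a+1}[\Delta v]$ are continuous on $[0,\infty)$, so the formula extends to $t=0$. Applying it $j$ times proves (\ref{A}).

Next, take $a=b+k$ and substitute $z=x+\sqrt t\,y$:
\begin{equation}
g(t)=t^{-a-n/2}\int_{\R^n}h(z)\,\big(t-|z-x|^2\big)_+^a\,dz.
\label{z}
\end{equation}
Since $a>k$, this integral can be differentiated $l\leq k$ times under the integral sign, and the result is a constant times $t^{a-l+n/2}M_{a-l}[h](t)$. By Leibniz's rule, $t^jg^{(j)}(t)$ is a linear combination, with constant coefficients, of $M_a[h](t),\dots,M_{a-j}[h](t)$. Each of these lies between $0$ and $M_b[h](t)$, which proves (\ref{B}). \hfill$\Box$

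\medskip
\noindent{\bf Proof of Theorem \ref{lin}.}
By (\ref{A}), $g_k\geq0$. By (\ref{B}), $g_j(t)\to0$ as $t\to\infty$ for $j\geq1$. Since $g_j'=-g_{j+1}$, the functions $g_{k-1},\dots,g_1$ are, one after another, nonincreasing with limit zero, and hence nonnegative. By (\ref{A}), $g_j(0)$ is a positive multiple of $(-\Delta)^jh(x)$, so $(-\Delta)^jh(x)\geq0$.

If $g_j(0)=0$ for some $1\leq j\leq k-1$, then $g_j\equiv0$. In that case $g$ is a bounded polynomial, so it is constant. \hfill$\Box$

\section{General Systems}

\noindent{\bf Proof of Theorem \ref{main}.}
Fix $x\in\R^n$, and put
$$b=\frac{2\max_i k_i}{p-1},\qquad F=\sum_{i=1}^m(-\Delta)^{k_i}u_i.$$
With this choice, $b+2k_i\leq bp$ for every $i$.

\medskip
{\em Step 1. If $(H_\delta)$ holds, then $M_b[w](t)\leq2\delta|B|$ for all large $t$.}

Compare (\ref{A}) with (\ref{B}), taking $h=u_i$ and $j=k=k_i$. Since $(-\Delta)^{k_i}u_i\geq0$, we get
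$$M_{bp}[(-\Delta)^{k_i}u_i]\leq M_{b+2k_i}[(-\Delta)^{k_i}u_i]\leq C\,t^{-k_i}M_b[u_i].$$
Summing over $i$,
\begin{equation}
M_{bp}[F]\leq C\,t^{-1}M_b[w],\qquad t\geq1.
\label{up}
\end{equation}

Now evaluate $\rho$ at $y\in B$, and $w$ and $F$ at $x+\sqrt t\,y$. If $\rho^bw\geq\delta$, then $w\geq\delta$, and $(H_\delta)$ gives
$$\rho^{bp}F\geq C_\delta(\rho^bw)^p\geq C_\delta\,\delta^{p-1}\rho^bw.$$
Hence $\rho^bw\leq\delta+A\rho^{bp}F$ everywhere on $B$, where $A=\delta^{1-p}/C_\delta$. Integrating and using (\ref{up}),
$$M_b[w]\leq\delta|B|+AC\,t^{-1}M_b[w],\qquad t\geq1.$$
As $M_b[w](t)$ is finite, the claim follows for $t\geq\max\{1,2AC\}$.

\medskip
{\em Step 2. Proof of (i).}

Since $\delta$ is arbitrary, Step 1 gives $M_b[w](t)\to0$ as $t\to\infty$. Therefore $M_b[u_i]$ is bounded, and $g=M_{b+k_i}[u_i]$ tends to zero. But $g(0)>0$, so $g$ is not constant. Theorem \ref{lin} now gives (\ref{sph}) at the arbitrary point $x$.

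\medskip
{\em Step 3. Proof of (ii).}

We may assume $k_i\geq2$. By Step 1, $M_b[u_i]$ is still bounded for every center $x$, so Theorem \ref{lin} gives $-\Delta u_i\geq0$ in $\R^n$. If (\ref{sph}) fails at some $x$, then $g$ is constant for that center. By (\ref{A}) with $j=1$, the weighted integral of $-\Delta u_i\geq0$ vanishes on every ball about $x$. Thus $u_i$ is a positive harmonic function on $\R^n$, and it is constant by Liouville's theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{two}.}
Let $p=\min\{q_1,q_2\}$. One of $u_1,u_2$ is at least $w/2$. So for any $\delta>0$ and $w\geq\delta$,
$$u_1^{q_1}+u_2^{q_2}\geq\min\{(w/2)^{q_1},(w/2)^{q_2}\}\geq C_\delta w^p,$$
and Theorem \ref{main}(i) applies. \hfill$\Box$

\section{Equivalence with the Integral System}

\noindent{\bf Proof of Theorem \ref{equiv}.}
Fix $x$ and $i$, and take $b$ as in Section 3. Write $k=k_i$, $a=b+k$, $\phi=(-\Delta)^ku_i$ and $g=M_a[u_i]$. We have seen that $g_0,\dots,g_k$ are nonnegative and tend to zero. Thus $g_j(t)=\int_t^\infty g_{j+1}$ for $j<k$, and Tonelli's theorem gives
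$$g(0)=\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,g_k(t)\,dt.$$
Insert $g_k=c_kM_{a+k}[\phi]$, written in the variable $z$ as in (\ref{z}). Exchanging the integrals and substituting $s=|z-x|^2/t$, we obtain
$$u_i(x)\int_B\rho^a\,dy=\frac{c_k}{(k-1)!}\int_0^1s^{\frac n2-k-1}(1-s)^{a+k}\,ds\int_{\R^n}\frac{\phi(z)}{|x-z|^{n-2k}}\,dz.$$
The left side is positive and finite. Hence $\phi\not\equiv0$ and the integral in $s$ converges, which means that $n>2k$. Its value is then $\Gamma(\frac n2-k)\Gamma(a+k+1)/\Gamma(\frac n2+a+1)$. Since
$$\int_B\rho^a\,dy=\frac{\pi^{n/2}\,\Gamma(a+1)}{\Gamma(\frac n2+a+1)}\qquad\mbox{and}\qquad c_k=\frac{\Gamma(a+1)}{4^k\,\Gamma(a+k+1)},$$
we arrive at (\ref{rep}). In particular, every positive solution of the PDE system solves the integral system.

For the converse, recall that $G_k*(-\Delta)^k\psi=\psi$ for $\psi\in C_0^\infty(\R^n)$ and $2k<n$ \cite[Chapter V, \S1]{S}. Suppose that $u_i=G_k*f_i(u)$. Since $f_i\geq0$ and $\int u_i|\Delta^k\psi|<\infty$, Fubini's theorem applies and gives
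$$\int_{\R^n}u_i\,(-\Delta)^k\psi=\int_{\R^n}f_i(u)\,\psi .$$
So the continuous functions $(-\Delta)^ku_i$ and $f_i(u)$ coincide. \hfill$\Box$

\end{document}
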